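# Which Poisson maps have generating functions? A converse to the Hamilton–Jacobi theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hamilton–Jacobi theory of Ferraro, de León, Marrero, Martín de Diego and Vaquero applies to transformations induced by Lagrangian bisections. For phase spaces with a reductive symmetry group, compact or not, we replace this hypothesis by a necessary and sufficient condition that is checked on each generic symplectic leaf separately. The main step is a Livšic-type theorem for the adjoint action of a real reductive group. We deduce that all leaf-preserving Poisson automorphisms of the dual of a reductive Lie algebra come from Lagrangian bisections if and only if the algebra has no simple ideal of Hermitian tube type. Among all real Lie algebras, only the compact semisimple ones have all Poisson vector fields tangent to the leaves.

## 1. Introduction

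Everything is smooth. Function spaces carry the topology of $C^\infty$ convergence on compact sets, and $H^i$ denotes real cohomology. We use $\iota_{X_f}\omega=df$ and $X_f(k)=\{k,f\}$. A *Hamiltonian diffeomorphism* is the time-one map of an isotopy generated by a time-dependent Hamiltonian, with no condition on supports.

Let $\Sigma\rightrightarrows P$ be a Hausdorff symplectic groupoid with Poisson target $\beta$ and anti-Poisson source $\alpha$. A global Lagrangian bisection $\mathcal L$ induces a Poisson automorphism $\hat{\mathcal L}=\alpha\circ(\beta|_{\mathcal L})^{-1}$. We call such an automorphism *generated*, since generating functions are coordinate descriptions of $\mathcal L$. Time is included by using $T^*\mathbb R\times\Sigma\rightrightarrows\mathbb R\times P$, with coordinates $(t,e)$ on $T^*\mathbb R$.

The main theorem of [F, Theorem 6] concerns the cotangent groupoid $\Sigma=T^*\Gamma\rightrightarrows A^*\Gamma$ of a Lie groupoid $\Gamma$. It says that every Lagrangian bisection of $T^*\mathbb R\times\Sigma$ satisfies

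$$\hat{\mathcal L}_*(\partial_t+X_H)=\partial_t+X_{H'},\qquad H'=H\circ\hat{\mathcal L}^{-1}+e\circ(\alpha|_{\mathcal L})^{-1}.\tag{1}$$

The Hamilton–Jacobi theorem [F, Theorem 7] is a special case. Directly after Theorem 6 the authors ask which transformations are generated. They quote from Ge [G] the statement that preserving the leaves suffices when the $\beta$-fibres are connected. Theorem C below shows that this statement, as quoted, needs a further hypothesis.

### Previous results

- Cosserat [C] extended the Hamilton–Jacobi construction to all Poisson manifolds, using local groupoids. He also described smooth families of Lagrangian bisections by families of closed one-forms on $P$. Numerical developments include [CMV, CIM].
- For **compact** $\mathfrak g$, Alekseev and Meinrenken [AM, Proposition 3.8] proved that the generated automorphisms of $\mathfrak g^*$ are exactly the leaf-preserving Poisson automorphisms. This is the strongest converse I know. Its infinitesimal counterpart is in Ginzburg–Weinstein [GW].
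- For noncompact simple algebras, Mărcuț and Zeiser computed the smooth Poisson cohomology of $\mathfrak{sl}_2(\mathbb R)^*$ [MZ1] and $\mathfrak{sl}_2(\mathbb C)^*$ [MZ2]. Weinstein's construction [W] gives non-Hamiltonian Poisson vector fields for every noncompact semisimple algebra.
- Smilde [S, §1.3] lists two open questions for Poisson manifolds. Is a smooth path of Hamiltonian diffeomorphisms generated by Hamiltonian vector fields? Does a smooth family of Hamiltonian vector fields have a smooth family of Hamiltonians?

### New results

Call a connected Lie group $G$ *admissible* if $\mathfrak g$ is reductive, or if $G$ is $SE(2)$ or $SE(3)$. In the reductive case we identify $\mathfrak g^*$ with $\mathfrak g$ equivariantly and call the regular semisimple elements *generic*. In the Euclidean cases, generic means that the linear momentum is nonzero. Generic orbits are closed and their union is dense.

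Call a Poisson manifold *admissible* if it has the form $P=M/G$, where $G$ is admissible and acts freely and properly on a symplectic manifold $M$, with an equivariant moment map $J:M\to\mathfrak g^*$ that is surjective and has connected fibres. The *generic leaves* of $P$ are the closed submanifolds $J^{-1}(O)/G$, where $O$ is a generic orbit.

For example, take $M=T^*E$ for a principal $G$-bundle $E$ over a connected base. This gives $A^*\Gamma$ for every transitive groupoid $\Gamma$ with connected base and admissible isotropy group. It includes $\mathfrak g^*$ and the three systems simulated in [F]: the rigid body, the heavy top and Elroy's beanie.

**Theorem A.** *Let $P$ be admissible and let $\Sigma$ be a symplectic groupoid integrating it. Let $\phi_t$, $t\in\mathbb R$, be a smooth family of diffeomorphisms of $P$ with $\phi_0=\mathrm{id}$. Put $\Phi(t,x)=(t,\phi_t(x))$. The following are equivalent.*

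*(a) $\Phi=\hat{\mathcal L}$ for a global Lagrangian bisection of $T^*\mathbb R\times\Sigma$.*

*(b) For every $H\in C^\infty(\mathbb R\times P)$ there is $H'$ with $\Phi_*(\partial_t+X_H)=\partial_t+X_{H'}$.*

*(c) Each $\phi_t$ restricts to a Hamiltonian diffeomorphism of each generic leaf.*

The equivalence of (a) and (b) is essentially known [F, C]. The new statement is that (c) suffices. Condition (c) assumes no regularity of the leafwise Hamiltonians in $t$ or across leaves, and it assumes nothing about singular leaves. If the generic leaves have $H^1=0$, as for the rigid body and the heavy top, (c) says only that $\phi_t$ is Poisson and preserves them.

Some hypothesis on $P$ is needed. Example 5 shows that (c) does not imply (b) for arbitrary $A^*\Gamma$. Both of Smilde's questions have a positive answer for admissible $P$ and a negative answer in general.

For Lie–Poisson manifolds, no isotopy needs to be given.

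**Theorem B.** *Let $G$ be connected with reductive Lie algebra. For a diffeomorphism $\phi$ of $\mathfrak g^*$, the following are equivalent.*

*(a) $\phi$ is generated by a Lagrangian bisection of $T^*G$.*

*(b) $\phi$ is Hamiltonian.*

*(c) $\phi$ restricts to a Hamiltonian diffeomorphism of each generic orbit.*

*If maps $\phi_n$ satisfy these conditions and $\phi_n\to\mathrm{id}$, their bisections can be chosen to converge to the unit bisection. On any given compact set, $\phi_n$ then has, for large $n$, a generating function $S_n(p)$ in the sense of [F, §3.6.2], with $S_n\to0$.*

**Theorem C.** *Let $G$ be connected with reductive Lie algebra. Every leaf-preserving Poisson automorphism of $\mathfrak g^*$ is generated if and only if $\mathfrak g$ has no simple ideal of Hermitian tube type, that is, no ideal isomorphic to*

$$\mathfrak{sp}(2n,\mathbb R),\quad \mathfrak{su}(n,n),\quad \mathfrak{so}^*(4n)\ (n\ge2),\quad \mathfrak{so}(2,n)\ (n\ge3),\quad \mathfrak e_{7(-25)}.$$

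*If there is such an ideal, there are counterexamples arbitrarily close to the identity.*

Thus the Alekseev–Meinrenken characterization extends to $\mathfrak{sl}_n(\mathbb R)$ for $n\ge3$, to $\mathfrak{su}(p,q)$ for $p\neq q$, and to all complex semisimple algebras. The list gives exactly the reductive exceptions.

The last result shows when preservation of leaves is automatic. Its new part is the exclusion of all non-semisimple algebras.

**Theorem D.** *Let $\mathfrak g$ be any finite-dimensional real Lie algebra. All Poisson vector fields on $\mathfrak g^*$ are tangent to the leaves if and only if $\mathfrak g$ is compact semisimple.*

For every other Lie algebra, therefore, there are local Poisson maps arbitrarily near the identity that have no generating function.

## 2. Two standard lemmas

**Lemma 1.** *Let $T:E\to F$ be a continuous linear surjection of Fréchet spaces.*

*(i) Every smooth map $\mathbb R^k\to F$ lifts to a smooth map $\mathbb R^k\to E$.*

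*(ii) If $2^{jN}y_j\to0$ in $F$ as $j\to+\infty$ for every $N$, then the $y_j$ have lifts with the same property.*

*Proof.* (i) We have $C^\infty(\mathbb R^k,E)=C^\infty(\mathbb R^k)\hat\otimes_\pi E$, and completed projective tensor products preserve surjections of Fréchet spaces [T, Chapters 43, 44, 50, 51].

(ii) Take increasing seminorms $\|\cdot\|_k$ defining the topology of $E$. By the open mapping theorem, the quotient seminorms $|\cdot|_k$ are continuous on $F$. Choose $k_j\to\infty$ so slowly that $|y_j|_{k_j}\le2^{-jk_j}$ for large $j$. For these $j$ choose lifts $x_j$ with $\|x_j\|_{k_j}\le2^{1-jk_j}$. ∎

The next lemma is the usual flux argument, due to Banyaga [B].

**Lemma 2.** *Let $\psi_t$ be an isotopy of a symplectic manifold $(L,\omega)$ with $\psi_0=\mathrm{id}$, and suppose $\psi_s$ is Hamiltonian. Then the symplectic area swept out by any loop between times $0$ and $s$ belongs to the countable group $\langle[\omega],H_2(L;\mathbb Z)\rangle$.*

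*Proof.* A Hamiltonian isotopy from the identity to $\psi_s$ sweeps out zero area. The two cylinders together form a 2-cycle. ∎

## 3. A Livšic theorem for coadjoint actions

A *cocycle* on a $G$-manifold $V$ is a function $C\in C^\infty(G\times V)$ with

$$C(gh,x)=C(g,hx)+C(h,x).$$

Write $\delta f(g,x)=f(gx)-f(x)$. For an invariant open set $V\subset\mathfrak g^*$, let $\mathcal Z(G,V)$ be the Fréchet space of cocycles such that $C(g,x)=0$ whenever $x$ is generic and $gx=x$.

**Theorem E.** *For admissible $G$, the map $\delta:C^\infty(\mathfrak g^*)\to\mathcal Z(G,\mathfrak g^*)$ is onto.*

The proof uses Harish-Chandra's descent to centralizers, the separation into formal and flat parts used in [MZ1], and a contraction estimate in the style of Sternberg's linearization theorem.

### 3.1. Slices

Let $\mathfrak g$ be semisimple, with Killing form $B$ and connected adjoint group $G$. Let $I=(I_1,\dots,I_r)$ be real homogeneous generators of the invariant polynomials, of degrees $d_i$. For $a\in\mathbb R^r$, the semisimple elements of $\mathfrak g_{\mathbb C}$ with $I=a$ form one closed complex orbit. Its real points form finitely many closed $G$-orbits $O_1,\dots,O_s$. We prove the form of descent that we need.

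**Lemma 3.** *There are a ball $D$ about $a$ and a smooth equivariant retraction $\sigma:I^{-1}(D)\to O_1\sqcup\dots\sqcup O_s$ with the following property. For $y\in O_i$, the set $U=\sigma^{-1}(y)$ is open in the centralizer $\mathfrak g_y$, and $G\times_{G_y}U\to\sigma^{-1}(O_i)$ is a diffeomorphism.*

*Proof.* Let $\mathfrak h$ be a Cartan subalgebra and put $Y=\mathfrak h_{\mathbb C}\cap I^{-1}(a)$, a finite set. The restriction of $I$ to $\mathfrak h_{\mathbb C}$ is proper. So for a small complex ball $D_{\mathbb C}$ about $a$, each $h\in\mathfrak h_{\mathbb C}\cap I^{-1}(D_{\mathbb C})$ has a unique nearest point $\sigma(h)\in Y$, and $\sigma$ is locally constant. Here we use a norm invariant under the Weyl group and complex conjugation.

The function $B(\sigma(h),h)$ is holomorphic and Weyl-invariant. By Chevalley's theorem it equals $F\circ I$ with $F$ holomorphic on $D_{\mathbb C}$. Also $F$ is real on $D=D_{\mathbb C}\cap\mathbb R^r$.

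Extend $\sigma$ to $I^{-1}(D_{\mathbb C})\subset\mathfrak g_{\mathbb C}$ as the $B$-gradient of $F\circ I$. This gradient is equivariant, satisfies $[\sigma(x),x]=0$, and agrees with the previous map on $\mathfrak h_{\mathbb C}$. Since semisimple elements are dense, it takes values in the closed complex orbit through $Y$. It is the identity on that orbit.

Now restrict to real points. An equivariant map to $G/G_y$ is a homogeneous fibre bundle. Its fibre $U$ has dimension $\dim\mathfrak g_y$ and lies in $\mathfrak g_y$, so it is open there. ∎

### 3.2. The reductive case

We prove the statement for the adjoint action of every Lie group with reductive Lie algebra and finitely many components. The proof is by induction on the dimension of $\mathfrak s=[\mathfrak g,\mathfrak g]$.

**Step 0: reductions.** Suppose the statement is known for the identity component $G^0$. After subtracting a coboundary, $C$ vanishes on $G^0\times\mathfrak g$. Then $C(g,x)$ depends only on $x$ and the component of $g$, and $C=\delta f$ for

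$$f(x)=-|G/G^0|^{-1}\sum_{\gamma\in G/G^0}C(\gamma,x).$$

So assume $G$ is connected. By density of generic points, $C$ vanishes on $\ker(\mathrm{Ad})\times\mathfrak g$. It therefore descends to the adjoint group. This settles the case $\mathfrak s=0$.

Write $\mathfrak g=\mathfrak z\oplus\mathfrak s$. Then $C$ is a smooth map from $\mathfrak z$ to $\mathcal Z(\mathrm{Int}(\mathfrak s),\mathfrak s)$. By Lemma 1(i), it suffices to treat $\mathfrak g=\mathfrak s$ and $G=\mathrm{Int}(\mathfrak g)$.

Let $\mathcal N=I^{-1}(0)$ be the nilpotent cone and put $\Omega=\mathfrak g\setminus\mathcal N$.

**Step 1: $\delta:C^\infty(\Omega)\to\mathcal Z(G,\Omega)$ is onto.** Let $C\in\mathcal Z(G,\Omega)$ and $a\ne0$. Apply Lemma 3 with $0\notin D$. Choose $\chi\in C_c^\infty(D)$ equal to $1$ near $a$. Fix $y\in O_i$, and put $L=G_y$ and $U=\sigma^{-1}(y)$.

The group $L$ has finitely many components. Its Lie algebra $\mathfrak l$ is reductive, and $\dim[\mathfrak l,\mathfrak l]<\dim\mathfrak g$ because $y\ne0$.

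The set $U\cap I^{-1}(\operatorname{supp}\chi)$ is closed in $\mathfrak l$. So the cocycle $\chi(I(x))C(l,x)$ on $L\times U$ extends by zero to a smooth cocycle on $L\times\mathfrak l$. For $x\in U$, equivariance of $\sigma$ gives $\mathfrak g_x\subset\mathfrak l$. Hence $x$ is generic in $\mathfrak g$ whenever it is generic in $\mathfrak l$. The extended cocycle thus lies in $\mathcal Z(L,\mathfrak l)$, and by induction it equals $\delta u$.

Define

$$f(gx)=u(x)+\chi(I(x))\,C(g,x),\qquad g\in G,\ x\in U.$$

By the cocycle identity, $f$ is well defined on $G\times_LU$ and $\delta f=(\chi\circ I)C$. Doing this for every $i$ solves $\delta f=C$ over a neighbourhood of $a$. These local solutions are glued by a partition of unity on $\mathbb R^r\setminus\{0\}$, pulled back by the invariant map $I$.

**Step 2: removing the Taylor series.** Now let $C\in\mathcal Z(G,\mathfrak g)$. The degree-$k$ Taylor term of $C(g,\cdot)$ at $0$ is a smooth cocycle of $G$ with values in the finite-dimensional module $S^k\mathfrak g^*$. By Whitehead's lemma it equals $\delta f_k$ for some $f_k\in S^k\mathfrak g^*$.

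By Borel's lemma there is a function with Taylor series $\sum f_k$. Subtract its coboundary. We may then assume that $C$ vanishes to infinite order along $G\times\{0\}$.

**Step 3: a solution on $\Omega$ that is flat in cones.** Fix a Euclidean norm and a common multiple $d$ of the $d_i$. Put

$$\rho=\Big(\sum_i I_i^{2d/d_i}\Big)^{1/(2d)}.$$

This function is continuous, invariant and positively homogeneous of degree one. It vanishes exactly on $\mathcal N$ and is smooth on $\Omega$.

For $j\in\mathbb Z$ let $C_j(g,x)=C(g,2^{-j}x)$. By Step 2, $2^{jN}C_j\to0$ in $\mathcal Z(G,\Omega)$ as $j\to+\infty$, for every $N$. Step 1 and Lemma 1(ii) give $u_j\in C^\infty(\Omega)$ with $\delta u_j=C_j$ and $2^{jN}u_j\to0$ as $j\to+\infty$.

Choose $\psi\in C_c^\infty((1/2,2))$ with $\sum_{j}\psi(2^js)=1$ for $s>0$. Define

$$f(x)=\sum_{j\in\mathbb Z}\psi(2^j\rho(x))\,u_j(2^jx),\qquad x\in\Omega.$$

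The sum is locally finite, and $\delta f=C$ on $G\times\Omega$.

Fix $\varepsilon>0$. If $\rho(x)\ge\varepsilon|x|$ and the $j$-th term contributes at $x$, then $2^{-j}$ is comparable to $|x|$. Moreover $2^jx$ lies in the compact set $\{1/2\le\rho\le2,\ |\cdot|\le2/\varepsilon\}\subset\Omega$. Hence for all $m,N,R$ there is a constant $A$ such that

$$\|D^mf(x)\|\le A|x|^N\qquad\text{if }0<|x|\le R\text{ and }\rho(x)\ge\varepsilon|x|.\tag{2}$$

**Step 4: extension across $\mathcal N$.** By the Jacobson–Morozov theorem, every nilpotent orbit has $0$ in its closure. The set of nilpotent unit vectors is compact. So there are a finite set $\Delta\subset G$ and $\varepsilon>0$ such that

$$\rho(x)<\varepsilon|x|\ \Longrightarrow\ |\gamma x|\le|x|/2\ \text{ for some }\gamma\in\Delta.$$

Let $\Lambda\ge1$ bound the operator norms of the elements of $\Delta$. Fix $m$ and $R$, and choose $N$ with $2^N\ge2\Lambda^m$. By Step 2, we can enlarge the constant $A$ in (2) so that also $\|D_x^mC(\gamma,x)\|\le A|x|^N$ for $\gamma\in\Delta$ and $|x|\le R$.

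Let $0<|x|\le R$ and put $x_0=x$. As long as $\rho(x_k)<\varepsilon|x_k|$, choose $\gamma_{k+1}\in\Delta$ such that $x_{k+1}=\gamma_{k+1}x_k$ has $|x_{k+1}|\le|x_k|/2$. Put $g_0=1$ and $g_k=\gamma_k\cdots\gamma_1$.

Suppose first that $x\in\Omega$. Then $\rho(x_k)=\rho(x)>0$, so the process stops at some $x_n$, where (2) applies. With these group elements held fixed, the identity

$$f(z)=f(g_nz)-\sum_{k=0}^{n-1}C(\gamma_{k+1},g_kz)$$

holds for all $z\in\Omega$. Differentiating $m$ times at $z=x$ gives

$$\|D^mf(x)\|\le A|x|^N\sum_{k=0}^n\Lambda^{mk}2^{-Nk}\le2A|x|^N.\tag{3}$$

Now let $x\in\mathcal N$ with $0<|x|<R$. The process does not stop. For every $n$ we have $f=f\circ g_n-C(g_n,\cdot)$ on $\Omega$. The second term is smooth on all of $\mathfrak g$. For the first, (3) gives

$$\limsup_{\Omega\ni z\to x}\|D^m(f\circ g_n)(z)\|\le2A\Lambda^{mn}|x_n|^N\le2^{1-n}A|x|^N.$$

Since $n$ is arbitrary, the Cauchy criterion shows that $D^mf$ has a limit at $x$. By (3), it also has a limit at $0$. Thus every $D^mf$ extends continuously to $\mathfrak g$.

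A segment with an endpoint in $\Omega$ meets the algebraic set $\mathcal N$ in finitely many points. The extensions therefore satisfy

$$D^mf(z+v)-D^mf(z)=\int_0^1D^{m+1}f(z+tv)\,v\,dt$$

for $z\in\Omega$, and by continuity for all $z$. Hence $f$ is smooth on $\mathfrak g$, and $\delta f=C$ by density. This completes the induction.

### 3.3. The Euclidean cases

Write points of $\mathfrak g^*$ as $(p,j)$, the linear and angular momentum. A translation $v$ acts by $j\mapsto j+v\times p$. By averaging, we may assume that $C$ vanishes on rotations.

Define $c$ by $c(p,j)\cdot v=\partial_t|_{0}\,C(tv,(p,j))$. The map $c$ is rotation-equivariant, and it determines $C$.

For $SE(2)$, translations parallel to $p$ fix $(p,j)$, so $c\cdot p=0$. Hence $c=h\cdot(p_2,-p_1)$ with $h$ smooth and rotation-invariant. Take $f(p,j)=\int_0^jh(p,s)\,ds$.

For $SE(3)$, smooth equivariant maps are generated by polynomial ones over the smooth functions of the basic invariants [Sc, P]. So

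$$c=a\,p+b\,j+h(|p|^2,p\cdot j,|j|^2)\;p\times j.$$

Subtract the coboundary of $\frac12\int_0^{|j|^2}h(|p|^2,p\cdot j,s)\,ds$, which removes the last term. On a generic orbit, the remaining cocycle is the coboundary of a rotation-invariant function. That function is radial on the plane $\{p\}\times(j+p^\perp)$, so $c$ is parallel to $p\times j$ wherever $p\times j\neq0$. As $c=ap+bj$, it vanishes there, and hence everywhere. Theorem E is proved. ∎

## 4. Proof of Theorem A

**Proposition 4.** *Let $P$ be admissible. A smooth vector field $X$ on $P$ is Hamiltonian if and only if it is tangent to each generic leaf and Hamiltonian on it. The space $\mathcal H$ of Hamiltonian vector fields is closed, and every smooth curve in $\mathcal H$ has a smooth family of Hamiltonians.*

*Proof.* Necessity is clear. Suppose $X|_L=X_{f_L}$ on each generic leaf $L$. Let $q:M\to P$ be the quotient map. The action is free, so $J$ is a submersion. The assignment $dk\mapsto X_{k\circ q}$ identifies $q^*T^*P$ with $\ker dJ$. Thus

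$$\theta(X_{k\circ q})=-X(k)\circ q$$

defines a smooth $G$-invariant one-form along the fibres of $J$. On a generic fibre, $\theta=d(f_L\circ q)$.

A loop in any fibre can be moved smoothly into all nearby fibres. Since generic values are dense, $\theta$ has zero integral over every loop in every fibre. The fibres are connected, so we can integrate $\theta$ along them, starting from a local section of $J$. Gluing with a partition of unity on $\mathfrak g^*$ gives $u\in C^\infty(M)$ with $du=\theta$ on $\ker dJ$.

Since $\theta$ is invariant, $u(gm)-u(m)$ is constant along the fibres. Write it as $C(g,J(m))$. Then $C$ is a smooth cocycle. On a generic fibre $u-f_L\circ q$ is constant, so $C\in\mathcal Z(G,\mathfrak g^*)$.

By Theorem E, $C=\delta w$. Then $u-w\circ J$ is invariant, so it equals $f\circ q$ with $f\in C^\infty(P)$. Its differential along the fibres is $\theta$, which means $X=X_f$.

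Consequently $\mathcal H$ is defined by closed conditions: tangency to the generic leaves, and $\int_\gamma\iota_X\omega_L=0$ for all loops $\gamma$ in them. The last assertion is Lemma 1(i) applied to $C^\infty(P)\to\mathcal H$. ∎

**(a)⇒(b).** This is (1), and we recall the argument of [F]. Put $k=e\circ(\alpha|_{\mathcal L})^{-1}$ and $F=e-k\circ\alpha$. The function $F$ vanishes on $\mathcal L$, so $X_F$ is tangent to $\mathcal L$. The fibres of $\alpha$ and $\beta$ are symplectically orthogonal, so

$$\beta_*X_F=\partial_t,\qquad\alpha_*X_F=\partial_t+X_k.\tag{4}$$

Hence $\hat{\mathcal L}_*\partial_t=\partial_t+X_k$. Formula (1) follows because $\hat{\mathcal L}$ is Poisson.

**(b)⇒(c).** Taking $H=0$ shows that $\phi_t$ is a Hamiltonian flow.

**(c)⇒(a).** Let $Y_t=\dot\phi_t\circ\phi_t^{-1}$, and let $\gamma$ be a loop in a generic leaf $L$. The area swept out by $\gamma$ up to time $t$ is continuous in $t$. By Lemma 2 it takes only countably many values, so it is zero. Differentiating gives $\int_{\phi_t\gamma}\iota_{Y_t}\omega_L=0$.

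Thus $Y_t$ is Hamiltonian on each generic leaf. By Proposition 4, $Y_t=X_{k_t}$ for some $k\in C^\infty(\mathbb R\times P)$.

Now use the method of characteristics, as in [F, §4.2] and [C]. Let $b_t(x)$ be the trajectory of $-X_{k_t\circ\alpha}$ in $\Sigma$ that starts at the unit over $x$. It exists for all $t$, because the flow of an invariant vector field on a Lie groupoid exists as long as its base flow does. By (4), $\beta b_t=\mathrm{id}$ and $\alpha b_t=\phi_t$. Hence

$$\mathcal L=\{(t,\ k_t(\phi_t x),\ b_t(x)):t\in\mathbb R,\ x\in P\}$$

is a bisection inducing $\Phi$. It is the flow-out along $X_F$ of its isotropic slice at $t=0$, inside the zero set of $F=e-k\circ\alpha$. So it is Lagrangian. ∎

Each $b_t(P)$ is a Lagrangian bisection of $\Sigma$. So this construction also shows that every Hamiltonian diffeomorphism is generated.

**Example 5.** Let $v=\partial_1+\lambda\partial_2$ on $\mathbb T^2$, with $\lambda$ a Liouville number. Let $P=\mathbb T^2\times\mathbb R$, with coordinates $(x,y)$ and Poisson structure $v\wedge\partial_y$. This is $A^*\Gamma$ for the action groupoid of the flow of $v$.

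Choose $m_n\in\mathbb Z^2$ with $|m_n|\ge n$ strictly increasing and $0<|m_n\cdot v|\le|m_n|^{-n}$. Choose $\chi\in C_c^\infty(\mathbb R)$ with $\chi(0)=1$. The function

$$w_t(x)=t\sum_{n\geq1}\chi(nt)\,(m_n\cdot v)\cos(m_n\cdot x)$$

is smooth in $(t,x)$. For each $t$, it is the $v$-derivative of a trigonometric polynomial. So each map $\phi_t(x,y)=(x,y+w_t(x))$ is Hamiltonian.

The generator of $\phi_t$ at $t=0$ is $\dot w_0\,\partial_y$. If it had a Hamiltonian $k$, the Fourier coefficient of $k(\cdot,0)$ at each $m_n$ would have modulus $1/2$. This is impossible, so (b) fails although (c) holds on every leaf.

Likewise, $w_t\partial_y$ is a smooth family of Hamiltonian vector fields with no smooth family of Hamiltonians, since such a family could be differentiated at $t=0$. This answers both of Smilde's questions negatively in general.

## 5. Proof of Theorem B

We use the dilation argument that [AM] used in the compact case.

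**Lemma 6.** *Let $\mathfrak g$ be reductive, and let $\phi$ be a Poisson automorphism of $\mathfrak g^*$ preserving each generic orbit. Then $\phi(0)=0$. The maps $\phi_t(x)=t^{-1}\phi(tx)$, with $\phi_0=d\phi(0)$, form a smooth family of Poisson automorphisms preserving each generic orbit. Moreover $\phi_0\in\mathrm{Ad}^*(G)$.*

*Proof.* By density, $\phi$ preserves the central component of each point. It also preserves the zero set $\mathfrak z^*$ of the Poisson tensor. So it fixes $\mathfrak z^*$ pointwise.

The family is smooth because $\phi_t(x)=\int_0^1d\phi(stx)x\,ds$. Dilations rescale the Poisson tensor and permute the generic orbits, which gives the claims for $t\ne0$. In the limit, $\phi_0$ is linear and Poisson, and it maps each generic orbit into itself because these orbits are closed.

It remains to show that an automorphism $a$ of a real semisimple Lie algebra that preserves each generic orbit is inner. Take a Cartan decomposition $\mathfrak k\oplus\mathfrak p$. The centralizer $\mathfrak h$ of a maximal abelian subalgebra $\mathfrak t\subset\mathfrak k$ is a Cartan subalgebra [K, Chapter VI]. So some $x\in\mathfrak t$ is generic.

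After composing with an inner automorphism, we may assume $ax=x$. Then $a$ preserves $\mathfrak h$. Since $I\circ a=I$ and $I|_{\mathfrak h}$ is injective near $x$, the map $a$ is the identity on $\mathfrak h$. It therefore acts on the root spaces by scalars $c_\lambda$, with $c_{-\lambda}=c_\lambda^{-1}$ and $c_{\bar\lambda}=\overline{c_\lambda}$.

The numbers $\lambda(x)$ are nonzero and imaginary. Call $\lambda$ positive if $\operatorname{Im}\lambda(x)>0$. The involution $\lambda^*=-\bar\lambda$ preserves positivity, so it permutes the simple roots. Also $c_{\lambda^*}=1/\overline{c_\lambda}$. Hence for the simple roots we can choose logarithms $\ell_\lambda$ of $c_\lambda$ with $\ell_{\lambda^*}=-\overline{\ell_\lambda}$.

Define $h\in\mathfrak h_{\mathbb C}$ by $\lambda(h)=\ell_\lambda$ for all simple $\lambda$. The symmetry of the $\ell_\lambda$ says that $h$ is real, and $a=e^{\operatorname{ad}h}$. ∎

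The implication (b)⇒(c) is clear, and (b)⇒(a) was shown in Section 4.

**(c)⇒(b).** By density, $\phi$ is Poisson, so Lemma 6 applies. For $t\ne0$ and a generic orbit $O$, the map $\phi_t|_O$ is conjugate to $\phi|_{tO}$ by a dilation. It is therefore Hamiltonian. So is $\phi_0\in\mathrm{Ad}^*(G)$, because $G$ is connected. By Theorem A, $\phi_t\phi_0^{-1}$ is a Hamiltonian flow on $\mathfrak g^*$. Thus $\phi=\phi_1$ is Hamiltonian.

**(a)⇒(b).** Trivialize $T^*G=G\times\mathfrak g^*$ so that $\beta$ is the second projection. Write the bisection as $\{(b(\mu),\mu)\}$. The sets $\mathcal L_t=\{(b(t\mu),\mu)\}$ form a smooth family of Lagrangian bisections: for $t\neq0$ they are fibre dilations of $\mathcal L_1$, and $\mathcal L_0=T^*_{b(0)}G$.

The symplectic form pulls back to $\mathbb R\times\mathfrak g^*$ as $dt\wedge\eta_t$, with each $\eta_t$ closed. Write $\eta_t=-de_t$ with $e_t$ smooth in $t$. Then $\{(t,e_t(\mu),b(t\mu),\mu)\}$ is a Lagrangian bisection of $T^*\mathbb R\times T^*G$. By (1), $\hat{\mathcal L}_t\hat{\mathcal L}_0^{-1}$ is a Hamiltonian flow. Since $\hat{\mathcal L}_0\in\mathrm{Ad}^*(G)$, the map $\phi$ is Hamiltonian.

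**Maps near the identity.** Let $\phi_n\to\mathrm{id}$ satisfy (c). The group $\mathrm{Ad}^*(G)$ is closed, so $d\phi_n(0)=\mathrm{Ad}^*_{\exp\xi_n}$ with $\xi_n\to0$. The isotopies

$$(\phi_n)_t\circ\mathrm{Ad}^*_{\exp((t-1)\xi_n)}$$

are Hamiltonian flows from the identity to $\phi_n$, and they converge to the constant isotopy. So their generators tend to $0$ in $C^\infty(\mathbb R,\mathcal H)$.

By Proposition 4, $C^\infty(\mathbb R\times\mathfrak g^*)\to C^\infty(\mathbb R,\mathcal H)$ is a surjection of Fréchet spaces, hence open. We can therefore choose Hamiltonians tending to $0$. The time-one bisections constructed in Section 4 then tend to the unit bisection.

Use cotangent coordinates $(g^i,p_i)$ centred at the identity of $G$, in which the unit bisection is $\{g=0\}$. Over any fixed ball and for large $n$, the corresponding part of the $n$-th bisection is a Lagrangian graph over the $p$-variables. It thus has the form $g^i=\partial S_n/\partial p_i$, with $S_n\to0$. ∎

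## 6. Proof of Theorem C

**Lemma 7.** *A real simple Lie algebra has a generic orbit with $H^1\ne0$ if and only if it is Hermitian of tube type.*

*Proof.* Let $G$ be the connected adjoint group, $\mathfrak g=\mathfrak k\oplus\mathfrak p$ a Cartan decomposition, and $K\subset G$ the corresponding maximal compact subgroup. Every generic orbit $O$ contains a point $x$ with $\mathfrak g_x=\mathfrak t\oplus\mathfrak a$, where $\mathfrak t\subset\mathfrak k$ and $\mathfrak a\subset\mathfrak p$.

The exact sequence of the principal bundle gives

$$H^1(G/G_x^0)=\ker\big(H^1(G)\to H^1(G_x^0)\big).$$

The finite group $G_x/G_x^0$ acts trivially on this subspace of $H^1(G)$, so the subspace equals $H^1(O)$. Also $H^1(G)=(\mathfrak k/[\mathfrak k,\mathfrak k])^*$ and $H^1(G_x^0)=\mathfrak t^*$. Thus $H^1(O)\ne0$ exactly when some nonzero central element $Z$ of $\mathfrak k$ is orthogonal to $\mathfrak t$. This requires $\mathfrak g$ to be Hermitian, and then $Z$ spans the centre of $\mathfrak k$.

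Let $\mathfrak a_0\supset\mathfrak a$ be maximal abelian in $\mathfrak p$, and put $\mathfrak m=\mathfrak z_{\mathfrak k}(\mathfrak a_0)$. The algebra $\mathfrak t$ is maximal abelian in $\mathfrak z_{\mathfrak k}(\mathfrak a)\supset\mathfrak m$. So every element of $\mathfrak m$ is $K$-conjugate into $\mathfrak t$, and $Z\perp\mathfrak t$ implies $Z\perp\mathfrak m$. Conversely, a Cartan subalgebra with $\mathfrak a=\mathfrak a_0$ has $\mathfrak t\subset\mathfrak m$. The required orbit therefore exists exactly when $Z\perp\mathfrak m$.

Construct $\mathfrak a_0$ from Harish-Chandra's strongly orthogonal roots $\gamma_j$, and normalize $Z$ by $\gamma_j(Z)=i$. Put $Z'=\frac i2\sum_jH_{\gamma_j}$, where the $H_{\gamma_j}$ are the coroots. Then $Z-Z'\in\mathfrak m$. On the other hand, $Z'$ lies in $[\mathfrak a_0,\mathfrak p]$, which is orthogonal to $\mathfrak m$. So $Z\perp\mathfrak m$ if and only if $Z=Z'$. This is the Korányi–Wolf criterion for tube type [KW]. ∎

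**No ideal of tube type.** By Lemma 7 and the Künneth formula, every generic orbit has $H^1=0$. Let $\phi$ be a leaf-preserving Poisson automorphism. By Lemma 6, $\phi_t\phi_0^{-1}$ restricts to a symplectic isotopy of each generic orbit, and this isotopy is therefore Hamiltonian. So $\phi$ satisfies condition (c) of Theorem B and is generated.

**An ideal of tube type.** We construct a flow on that ideal and extend it by the identity on the other factors. Let $O$ be a generic orbit with $H^1(O)\ne0$. By averaging, choose a closed, non-exact, $K$-invariant one-form $\vartheta$ on $O$.

Apply Lemma 3 at $a=I(O)$, and choose $\chi\in C_c^\infty(D)$ with $\chi(a)=1$. Writing $\pi$ for the Poisson tensor, put

$$X=(\chi\circ I)\,\pi^\sharp(\sigma^*\vartheta)\quad\text{on }\sigma^{-1}(O),$$

and extend $X$ by zero. It is smooth. It is locally Hamiltonian because $\chi\circ I$ is a Casimir.

The field $X$ is complete. Indeed, for $\xi\in\mathfrak k$ the function $\vartheta(\xi_O)$ is constant, because $\vartheta$ is closed and invariant. By equivariance of $\sigma$, the $\mathfrak k$-component of $X$ is bounded. Also $B(x,x)=|x_{\mathfrak p}|^2-|x_{\mathfrak k}|^2$ is conserved. So trajectories stay bounded on finite time intervals.

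The flow $\psi_s$ thus consists of leaf-preserving Poisson automorphisms. A loop $\gamma$ in $O$ sweeps out the area $\pm s\int_\gamma\vartheta$, and this integral is nonzero for some $\gamma$. By Lemma 2 and Theorem B, $\psi_s$ is generated for at most countably many $s$. Finally, $\psi_s\to\mathrm{id}$ as $s\to0$. ∎

Each time slice of a Lagrangian bisection of $T^*\mathbb R\times T^*G$ projects to a Lagrangian bisection of $T^*G$. So for all but countably many $s$, the map $\mathrm{id}_{\mathbb R}\times\psi_s$ is not generated, although the $\beta$-fibres are connected. This contradicts the statement quoted in [F, §3.4]. For $\mathfrak{sl}_2(\mathbb R)$, flows of this kind already appear in [MZ1].

## 7. Proof of Theorem D

If $\mathfrak g$ is compact semisimple, every Poisson vector field is Hamiltonian [GW]. Conversely, let $\mathfrak g\ne0$ and suppose that all Poisson vector fields are tangent to the leaves.

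A nonzero character of $\mathfrak g$ is a constant Poisson vector field that does not vanish at $0$. So $\mathfrak g$ is perfect. Embed it in $\mathfrak{gl}_n(\mathbb R)$ by Ado's theorem. A perfect linear Lie algebra is algebraic, and its radical $\mathfrak n$ consists of nilpotent matrices. Let $G$ be the corresponding connected linear group. Its coadjoint stabilizers have finitely many components.

**Step 1: most leaves are closed and lie in locally trivial families.** Let $2k$ be the maximal rank of $\pi$, and put $r=\dim\mathfrak g-2k$. By Rosenlicht's theorem, the field of rational invariants has transcendence degree $r$. Since $\mathfrak g$ has no nonzero characters, every rational invariant is a quotient of invariant polynomials. Choose algebraically independent real invariant polynomials $I=(I_1,\dots,I_r)$.

Let $\mathrm{vol}$ be a constant volume form. The two forms $dI_1\wedge\dots\wedge dI_r$ and $\iota_{\pi^k}\mathrm{vol}$ are invariant. On a dense set, both span the top exterior power of the conormal space to the leaf. So

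$$b\,dI_1\wedge\dots\wedge dI_r=a\,\iota_{\pi^k}\mathrm{vol}\tag{5}$$

for nonzero invariant polynomials $a,b$. In particular $r\geq1$: otherwise $a$ and $b$ would be constants, contradicting $\pi(0)=0$. As $b$ is algebraic over $\mathbb R(I)$, there is a nonzero polynomial $c$ such that $b\ne0$ wherever $c(I)\ne0$.

A real polynomial map is a locally trivial smooth fibration, possibly with empty fibres, outside a proper algebraic subset of its target [KOS]. Remove such a subset and the zeros of $c$ from $\mathbb R^r$, and call the remainder $D$. Then $I^{-1}(D)$ is dense. By (5), $\pi$ has rank $2k$ there. The leaves in $I^{-1}(D)$ are thus the components of the fibres of $I$, and they are closed.

**Step 2: $G_\mu^0$ is a compact torus for $\mu\in I^{-1}(D)$.** Over a small ball $V$ about $I(\mu)$, trivialize the component containing $\mu$ as $V\times O$. Let $\omega_v$ be the resulting symplectic forms on $O$.

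The orbit maps $G\to O$ obtained for different $v$ are homotopic, and each pulls its $\omega_v$ back to an exact form. So all the classes $[\omega_v]$ lie in

$$W=\ker\big(H^2(O)\to H^2(G)\big).$$

The covering $G/G_\mu^0\to O$ is finite, and the sequence $H^1(G_\mu^0)\to H^2(G/G_\mu^0)\to H^2(G)$ is exact. Hence $\dim W\le\dim H^1(G_\mu^0)$.

Suppose the $r$-dimensional group $G_\mu^0$ is not a compact torus. Then $\dim W<r$. On a smaller ball where $v\mapsto[\omega_v]$ has constant rank, choose a nowhere vanishing vector field $w$ in the kernel of its differential. Exact forms constitute a closed subspace, so Lemma 1(i) gives a smooth family $\eta_v$ with $\partial_w\omega_v=d\eta_v$.

Define $Y_v$ by $\iota_{Y_v}\omega_v=-\eta_v$. Then $w+Y_v$ is a Poisson vector field. Multiply it by a bump function of $v$, which is a Casimir, and extend it by zero. The result is a smooth Poisson vector field on $\mathfrak g^*$ that is not tangent to the leaves. This is a contradiction.

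**Step 3: the radical vanishes.** Fix $\mu\in I^{-1}(D)$, with orbit $O$. Put $\mathfrak t=\mathfrak g_\mu$, and let $\mathfrak c$ be its centralizer. By Step 2, $\mathfrak g=\mathfrak c\oplus[\mathfrak t,\mathfrak g]$. Consider the affine space

$$E=\{\nu\in\mathfrak g^*:\ \nu|_{[\mathfrak t,\mathfrak g]}=0,\ \ \nu|_{\mathfrak t}=\mu|_{\mathfrak t}\}.$$

It contains $\mu$, has dimension $\dim\mathfrak c-r$, and is preserved by the connected group with Lie algebra $\mathfrak c$. For $\nu\in E\cap O$ we have $\mathfrak g_\nu=\mathfrak t$ by dimension, so the orbit of $\nu$ under that group is open in $E$. Since $O$ is closed and $E$ is connected, $E\subset O$.

The matrices in $\mathfrak t$ are semisimple, so $\mathfrak n\cap\mathfrak t=0$. Also $\mathfrak n=(\mathfrak n\cap\mathfrak c)\oplus(\mathfrak n\cap[\mathfrak t,\mathfrak g])$. Hence some $\nu\in E$ vanishes on $\mathfrak n$. As $\mathfrak n$ is an ideal, $\mathfrak n\subset\mathfrak g_\nu=\mathfrak t$. So $\mathfrak n=0$, and $\mathfrak g$ is semisimple.

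If $\mathfrak g$ were noncompact, it would have a noncompact Cartan subalgebra. The conjugates of its regular elements form a nonempty open set, which meets $I^{-1}(D)$. This contradicts Step 2. ∎
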